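\documentclass{article}
\usepackage[american]{babel}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\Lk}{\textup{\L}}
\newcommand{\KL}{\textbf{\textup{K\L}}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Rt}{\mathrm{Right}}
\newcommand{\Lt}{\mathrm{Left}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Proof Search in the Modal Logics of Continuous $t$-Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the modal logic built on H\'ajek's Basic Logic \textbf{BL}, whose Kripke models take their truth values in continuous $t$-norm algebras. We prove that its tautology problem and its local consequence problem are \textbf{coNEXPTIME}-complete. The accessibility relation may be crisp or many-valued, and infima and suprema need not be attained. The same classification holds for the \L ukasiewicz $t$-norm, for the product $t$-norm, and for every finite ordinal sum except the minimum. The lower bound holds for every class of continuous $t$-norms with a member other than the minimum. We also give a finite Hilbert calculus, called \KL, that is complete for \L ukasiewicz modal logic over crisp frames.
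\end{abstract}

\section{Introduction}

A continuous $t$-norm is a continuous operation $*$ that turns $[0,1]$ into an ordered commutative monoid with unit $1$. Its \emph{residuum} is $x\Rightarrow y=\max\{z:x*z\le y\}$. These two operations interpret a conjunction and an implication. They also interpret modalities: given a set $W$ of worlds and a map $R:W^2\to[0,1]$, one puts
\begin{equation}\label{modal}
\begin{split}
v(w,\Box A)&=\inf_{u\in W}\bigl(R(w,u)\Rightarrow v(u,A)\bigr),\\
v(w,\Diamond A)&=\sup_{u\in W}\bigl(R(w,u)*v(u,A)\bigr).
\end{split}
\end{equation}
With several relations $R$, this is H\'ajek's many-valued version of the description logic $\mathcal{ALC}$ \cite{Hajek05}.

Our subject is the search for proofs and countermodels in these logics. The propositional case is well understood. The formulas valid over all continuous $t$-norms are the theorems of \textbf{BL} \cite{Hajek98,CEGT}, and they form a \textbf{coNP}-complete set \cite{BHMV}. Bova and Montagna \cite{BM} gave a proof search procedure for them, which tests each leaf of a reduction tree by solving an ordering problem and a linear program. In the first-order case no procedure exists, since the formulas valid over all continuous $t$-norms do not even form an arithmetical set \cite{Montagna}.

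Between these two cases, what is known depends on the $t$-norm. For the minimum, modal validity is \textbf{PSPACE}-complete \cite{CMRR}. For the \L ukasiewicz $t$-norm it is decidable \cite{Hajek05} and lies in \textbf{coNEXPTIME} \cite{KPS}, while the lower bound inherited from classical modal logic is \textbf{PSPACE}. For other $t$-norms, H\'ajek's algorithm covers only \emph{witnessed} models, in which the infima and suprema in (\ref{modal}) are attained. This restriction changes the logic. It was removed for the product $t$-norm in \cite{CE,VidalProd}. To the best of our knowledge, decidability over the class of all continuous $t$-norms was open, and so was the exact complexity for the \L ukasiewicz and product $t$-norms. All of this concerns validity and local consequence; global consequence is undecidable for both of these $t$-norms \cite{BDP,VidalUnd}.

There is also a gap on the side of calculi. Modal logics over finite chains are axiomatized in \cite{BEGR,HT}. However, the calculus of Hansoul and Teheux \cite{HT} for the \L ukasiewicz $t$-norm has a rule with infinitely many premises. Diaconescu, Metcalfe and Schn\"uriger \cite{DMS} took up the problem of a finitary calculus, and solved it for the multiplicative fragment of a related logic over the reals.

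We obtain three results.
\begin{enumerate}
\item Over the class of all continuous $t$-norms, and over each finite ordinal sum, the failure of a local consequence of length $n$ can be recognized in nondeterministic time $2^{O(n\log n)}$. No witnessing assumption is made (Theorem~\ref{upper}).
\item Validity is \textbf{coNEXPTIME}-hard as soon as one $t$-norm other than the minimum is allowed (Theorem~\ref{lower}). Hence the polynomial certificates of unprovability that exist for \textbf{BL} provably do not exist for its modal logic.
\item Six modal axiom schemata and necessitation axiomatize \L ukasiewicz modal logic over crisp frames (Theorem~\ref{complete}).
\end{enumerate}
The upper bound takes from \cite{BHMV,BM} the separation of order constraints from linear constraints. The new point is that limits can be eliminated without losing this separation. The lower bound uses Ladner's method of forcing binary trees \cite{Ladner}, and it codes words by truth values, as in the undecidability proofs of \cite{BDP}. Its new ingredient is a device by which a formula forces its own error to be doubly exponentially small. We do not settle finite axiomatizability for other $t$-norms or for many-valued frames.

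Section~\ref{prelim} fixes the semantics. Section~\ref{rules} presents \KL\ and proves its completeness. Section~\ref{reductions}, which is independent of Section~\ref{rules}, reduces modal formulas to finite systems of constraints. Section~\ref{complexity} proves the matching complexity bounds.

\section{Preliminaries}\label{prelim}

All $t$-norms are continuous from now on. We use their classical structure theorem \cite{MS,Hajek98} in the following form.

\begin{fact}\label{MS}
The set $E$ of idempotents of a $t$-norm $*$ is closed and contains $0$ and $1$. Call $[c,c']$ a \emph{component} if $(c,c')$ is a maximal interval of $[0,1]\setminus E$. Each component has a decreasing homeomorphism $g:[c,c']\to[0,\kappa]$, where $\kappa=1$ (\emph{type} $\Lk$) or $\kappa=\infty$ (\emph{type} $\Pi$), such that
\[
g(x*y)=\min(g(x)+g(y),\kappa).
\]
If $x$ and $y$ are not interior points of one component, then $x*y=\min(x,y)$. Conversely, every closed set $E\subseteq[0,1]$ containing $0$ and $1$, with any choice of types, arises from a $t$-norm.
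\end{fact}

We fix one such $g$ for each component. A \emph{finite ordinal sum} is a $t$-norm with finitely many components. The minimum has no component. The \L ukasiewicz and product $t$-norms have the single component $[0,1]$, of type $\Lk$ and $\Pi$ respectively.

\begin{definition}[formula, model]
\emph{Formulas} are built from variables and $\bot$ by $\odot,\to,\wedge,\vee,\Box,\Diamond$. The \emph{depth} of a formula is the greatest number of nested modalities in it.

A \emph{model} over $*$ consists of a nonempty set $W$, a map $R:W^2\to[0,1]$, and a value $v(w,p)\in[0,1]$ for each world $w$ and variable $p$. We extend $v$ by reading $\bot,\odot,\to,\wedge,\vee$ as $0,*,\Rightarrow,\min,\max$, and the modalities by (\ref{modal}). The model is \emph{crisp} if $R$ takes only the values $0$ and $1$.
\end{definition}

We write $\neg A$ for $A\to\bot$, $A\oplus B$ for $\neg A\to B$, and $A\leftrightarrow B$ for $(A\to B)\wedge(B\to A)$. The power $A^k$ is the $\odot$-product of $k$ copies of $A$, written out in full.

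\begin{definition}[consequence, tautology]
Let $\cK$ be a class of $t$-norms and $\Gamma$ a finite set of formulas. A formula $A$ is a \emph{local consequence} of $\Gamma$ over $\cK$ if, in each model over a member of $\cK$, it has value $1$ at each world where all members of $\Gamma$ have value $1$. If $\Gamma$ is empty, $A$ is a \emph{tautology}.

The two decision problems are called $\mathrm{CONS}(\cK)$ and $\mathrm{TAUT}(\cK)$. Their \emph{crisp versions} refer to crisp models only.
\end{definition}

\section{Logical Rules for the \L ukasiewicz Case}\label{rules}

In this section $*$ is the \L ukasiewicz $t$-norm and all models are crisp. Then $\wedge$ and $\vee$ are definable, and $\Diamond A$ can be read as $\neg\Box\neg A$.

\begin{definition}[K\L]
The calculus \KL\ has the rules of modus ponens and necessitation (from $A$ infer $\Box A$). Its axiom schemata are those of \textbf{\textup{BL}}, the schema $\neg\neg A\to A$, and
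\begin{enumerate}
\item[\emph{(M1)}] $\Box(A\to B)\to(\Box A\to\Box B)$
\item[\emph{(M2)}] $(\Box A\wedge\Box B)\to\Box(A\wedge B)$
\item[\emph{(M3)}] $(\Box A\oplus\Box B)\to\Box(A\oplus B)$
\item[\emph{(M4)}] $\Box(A\oplus A)\to(\Box A\oplus\Box A)$
\item[\emph{(M5)}] $\Box(A\odot A)\to(\Box A\odot\Box A)$
\item[\emph{(M6)}] $(\Box A\wedge\Diamond B)\to\Diamond(A\wedge B)$.
\end{enumerate}
We write $\Gamma\vdash A$ if $A$ follows from $\Gamma$ and the theorems of \KL\ by modus ponens alone.
\end{definition}

The schemata themselves are familiar: (M1), (M4) and (M5) are used in \cite{HT}, and (M6) is one of Dunn's axioms \cite{Dunn}. What has to be shown is that they also control infinitesimal truth values.

For an Abelian lattice-ordered group ($\ell$-group) $G$ with an element $1\ge0$, let $[0,1]_G$ be the MV-algebra with $a\oplus b=(a+b)\wedge1$, $a\odot b=(a+b-1)\vee0$ and $\neg a=1-a$. The element $1$ is a \emph{strong unit} if every element lies below one of its multiples. For (i)--(iii) below see \cite{CDM}; item (iv) follows by Fourier--Motzkin elimination \cite{Schrijver}.

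\begin{fact}\label{MV}
\leavevmode
\begin{enumerate}
\item[(i)] Every MV-algebra has the form $[0,1]_G$, with $1$ a strong unit.
\item[(ii)] If a filter of an MV-algebra omits $a$, then some homomorphism into an algebra $[0,1]_G$, with $G$ divisible and totally ordered, sends the filter to $1$ and sends $a$ below $1$.
\item[(iii)] For every $\ell$-group term $t(x_1,\dots,x_m,1)$, some propositional formula computes $(t\vee0)\wedge1$ in all algebras $[0,1]_G$.
\item[(iv)] A divisible totally ordered Abelian group with a constant $1>0$ satisfies the same first-order sentences as $(\mathbb R,+,<,1)$. Farkas' lemma holds in it for rational matrices, with rational multipliers.
\end{enumerate}
\end{fact}

Let $P(A_1,\dots,A_m)\subseteq[0,1]^m$ be the set of vectors of values that $A_1,\dots,A_m$ take at worlds of finite models.

\begin{lemma}\label{polytopes}
\leavevmode
\begin{enumerate}
\item[(i)] A vector $r\in[0,1]^m$ lies in $P(\Box A_1,\dots,\Box A_m)$ if and only if, for each $i$, either $r_i=1$ or some $x\in P(A_1,\dots,A_m)$ satisfies $x\ge r$ and $x_i=r_i$. In that case $r$ can be realized at a world with any prescribed values of the variables.
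\item[(ii)] Each set $P(A_1,\dots,A_m)$ is a finite union of rational polytopes.
\end{enumerate}
\end{lemma}

\begin{proof}
($i$) The condition is necessary because infima are attained in finite models. For sufficiency, take a finite model for each of the required vectors $x$, form their disjoint union, and add a root that sees just the worlds realizing these vectors.

($ii$) Finite unions of rational polytopes are closed under finite unions, intersections, products and projections, and they include the graphs of the propositional connectives. Now use ($i$) and induction on depth.
\end{proof}

Let $\mathfrak A$ be the Lindenbaum algebra of \KL. It is an MV-algebra, and by (M1) and necessitation $\Box$ is a well-defined operation on it. The next lemma extends the box from a unit interval to a whole group.

\begin{lemma}\label{extension}
Let $G$ be divisible and totally ordered, and let $h:\mathfrak A\to[0,1]_G$ be an MV-homomorphism such that $h(\Box a)<1$ for some $a$. Then there are an Abelian $\ell$-group $L$ with strong unit $1$, an MV-homomorphism $a\mapsto\hat a$ from $\mathfrak A$ to $[0,1]_L$, and a map $F:L\to G$ with $F(\hat a)=h(\Box a)$, such that for all $u,u'\in L$ and all integers $l$ and $\mu\ge1$:
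\begin{enumerate}
\item[(i)] $F(0)=0$, $F(u+l)=F(u)+l$ and $F(u\wedge u')=\min(F(u),F(u'))$;
\item[(ii)] $F(u+u')\ge F(u)+F(u')$ and $F(\mu u)=\mu F(u)$;
\item[(iii)] if $F(u)>0$ and $u\wedge u'\le0$, then $u'\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $f(a)=h(\Box a)$. By (M1) and necessitation, $f(1)=1$, $f$ is monotone, and $f(a)\odot f(b)\le f(a\odot b)$. So $f^{-1}(1)$ is a filter, and it is proper by hypothesis. Since $f(a\to b)=1$ implies $f(a)\le f(b)$, the map $f$ factors through the quotient by this filter. Write the quotient as $[0,1]_L$, and regard $f$ as defined on it.

Now $f(a)=1$ holds only for $a=1$, and (M2)--(M5) give
\begin{align*}
f(a\wedge b)&=\min(f(a),f(b)), & f(a\oplus b)&\ge f(a)\oplus f(b),\\
f(a\oplus a)&=f(a)\oplus f(a), & f(a\odot a)&=f(a)\odot f(a).
\end{align*}
In particular $f(0)=f(0)\oplus f(0)<1$, so $f(0)=0$.

For $u\in L$, let $\lfloor u\rfloor$ be the greatest integer $l$ with $l\le u$, and put
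\[
F(u)=\lfloor u\rfloor+f\bigl((u-\lfloor u\rfloor)\wedge1\bigr).
\]
Then $F$ extends $f$, it commutes with adding integers, and $\lfloor u\rfloor\le F(u)<\lfloor u\rfloor+1$. Consequently
\begin{equation}\label{window}
\min(F(u),l+1)=l+f((u-l)\wedge1)\qquad\text{for every integer } l\le u.
\end{equation}

($i$) Only the meet remains. Apply (\ref{window}) to $u$, $u'$ and $u\wedge u'$ with $l=\lfloor u\wedge u'\rfloor$, and note that $F(u)$ or $F(u')$ is less than $l+1$. It follows also that $F$ is monotone.

($ii$) We may assume $\lfloor u\rfloor=\lfloor u'\rfloor=0$. Put $a=u\wedge1$, $a'=u'\wedge1$, $t=f(a)=F(u)$ and $t'=f(a')=F(u')$. By (\ref{window}),
\[
\min(F(a+a'),1)=f(a\oplus a')\ge\min(t+t',1).
\]
If $t+t'\le1$, this gives $F(a+a')\ge t+t'$. Otherwise $f(a\oplus a')=1$, so $a+a'\ge1$, and (\ref{window}) gives $F(a+a')\ge1+f(a\odot a')\ge t+t'$. Superadditivity follows because $u+u'\ge a+a'$.

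Next we show $F(2u)=2t$. If $2t<1$, then $\min(F(2u),1)=f(a\oplus a)=2t<1$. If $2t\ge1$, then $f(a\oplus a)=1$, so $2u\ge1$ and $\min(F(2u),2)=1+f(a\odot a)=2t<2$.

Finally, for $2^k\ge\mu$ and any $u$, we get $2^kF(u)=F(2^ku)\ge F(\mu u)+(2^k-\mu)F(u)$. Thus $F(\mu u)\le\mu F(u)$, and superadditivity gives the converse inequality.

($iii$) From $F(u)>0$ we get $u\ge0$. Put $a=u\wedge1$ and $b=(u'\vee0)\wedge1$. Then $f(a)>0$ and $a\wedge b=0$. By (M6),
\[
\min(f(a),1-f(\neg b))\le1-f(\neg(a\wedge b))=0.
\]
So $f(\neg b)=1$, that is, $b=0$. Since $1$ is a strong unit, $u'\le0$.
\end{proof}

\begin{theorem}\label{complete}
For finite $\Gamma$, we have $\Gamma\vdash A$ if and only if $A$ is a local consequence of $\Gamma$ in crisp models over the \L ukasiewicz $t$-norm.
\end{theorem}

\begin{proof}
Soundness is a direct check. For (M4) and (M5), use that $a\mapsto a\oplus a$ and $a\mapsto a\odot a$ are continuous and monotone.

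We prove by induction on the greatest depth in $\Gamma\cup\{A\}$ that $\Gamma\nvdash A$ yields a finite countermodel. By Fact~\ref{MV}(ii), there is a homomorphism $h:\mathfrak A\to[0,1]_G$ that sends $\Gamma$ to $1$ and $A$ below $1$. Let $\Box A_1,\dots,\Box A_m$ be the outermost boxed subformulas in $\Gamma\cup\{A\}$, and put $r_j=h(\Box A_j)$. Write $P(A_1,\dots,A_m)$ as a union of rational polytopes $P_1,\dots,P_s$.

\emph{Claim.} If $r_i<1$, then some $x\in G^m$ satisfies $x\ge r$, $x_i\le r_i$, and the inequalities that define one of the $P_\nu$.

Suppose not. For each $\nu$, Farkas' lemma gives integers $\lambda_{\nu j}\ge0$, $\mu_\nu\ge0$ and $c_\nu$ such that
\[
\sum_j\lambda_{\nu j}x_j-c_\nu\le\mu_\nu x_i\ \text{ for all }x\in P_\nu,
\qquad
\sum_j\lambda_{\nu j}r_j-c_\nu>\mu_\nu r_i .
\]
After scaling, each $\mu_\nu$ is either $0$ or a fixed integer $\mu\ge1$. The term
\[
t=\bigwedge_\nu\Bigl(\sum_j\lambda_{\nu j}x_j-c_\nu-\mu_\nu x_i\Bigr)
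\]
is at most $0$ on $P(A_1,\dots,A_m)$. Let the propositional formula $C$ compute $(t\vee0)\wedge1$. Then $\neg C(A_1,\dots,A_m)$ has no finite countermodel and has smaller depth, so it is a theorem by induction.

Take $L$ and $F$ from Lemma~\ref{extension}. We have just shown that $t(\hat A_1,\dots,\hat A_m)\le0$ in $L$. Put
\[
u_\nu=\sum_j\lambda_{\nu j}\hat A_j-c_\nu,\qquad
u=1\wedge\bigwedge_{\mu_\nu=0}u_\nu,\qquad
u'=\mu\wedge\bigwedge_{\mu_\nu=\mu}u_\nu .
\]
Then $u\wedge(u'-\mu\hat A_i)\le0$. By parts (i) and (ii) of the lemma, $F(u_\nu)>\mu_\nu r_i$ for all $\nu$. Hence $F(u)>0$ and, since $r_i<1$, also $F(u')>\mu r_i$. But part (iii) gives $u'\le\mu\hat A_i$, so $F(u')\le\mu r_i$. This contradiction proves the claim.

Consider the following statement: there are values in $[0,1]$ for the variables and for $\Box A_1,\dots,\Box A_m$ that satisfy the condition of Lemma~\ref{polytopes}(i), give all of $\Gamma$ the value $1$, and give $A$ a smaller value. This is a first-order sentence about ordered groups with a constant $1$. It holds in $G$ by the claim, and so it holds in $\mathbb R$. Lemma~\ref{polytopes}(i) now provides the finite countermodel. The base of the induction is the case $m=0$ of the same argument.
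\end{proof}

\section{Reductions and Countermodel Building}\label{reductions}

We return to arbitrary $t$-norms and models. Finite models no longer suffice.

\begin{example}
Over the product $t$-norm, $\Box\neg\neg p\odot\neg\Box p$ has value $0$ throughout every finite crisp model. It has value $1$ at a world whose successors give $p$ the values $1/2,1/4,1/8,\dots$
\end{example}

We proceed in two steps. The first replaces models by statements about truth values and their limits. The second eliminates the limits.

\begin{definition}[condition]
\emph{Conditions} have variables ranging over $[0,1]$. The atomic conditions are $x=0$, $x=1$, $x=y$, $x<y$, $z=x*y$ and $z=(x\Rightarrow y)$. Further conditions are formed by conjunction, disjunction, existential quantification, and the \emph{closure quantifier}
\[
(\Cl\ y\to x)\,\theta .
\]
This condition binds $y$, and states that $x$ lies in the topological closure of $\{y:\theta\}$. The variable $x$ may occur in $\theta$.
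\end{definition}

\begin{lemma}\label{translation}
From $\Gamma$ and $A$ of total length $n$ one can compute, in time $2^{O(n\log n)}$, a condition without free variables and with at most $n$ nested closure quantifiers, which holds over $*$ exactly when $A$ is not a local consequence of $\Gamma$ over $*$. The same is true for crisp models.
\end{lemma}

\begin{proof}
Let $\Sigma_k$ be the set of subformulas of $\Gamma\cup\{A\}$ of depth at most $k$. We define conditions $\theta_k(\mathbf x)$ in the variables $x_B$, $B\in\Sigma_k$. Let $\mathbf x'$ be fresh variables indexed by $\Sigma_{k-1}$, and put
\[
t_{\Box B}=(r\Rightarrow x'_B),\qquad t_{\Diamond B}=r*x'_B .
\]
Let $\sigma(\mathbf x,r,\mathbf x')$ state that $x_{\Box B}\le t_{\Box B}$ for all $\Box B\in\Sigma_k$ and $t_{\Diamond B}\le x_{\Diamond B}$ for all $\Diamond B\in\Sigma_k$. In the crisp case it also states that $r=0$ or $r=1$. The condition $\theta_k$ says that $\mathbf x$ respects $\bot$ and the propositional connectives, and that
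\[
(\Cl\ y\to x_C)\ \exists r\,\exists\mathbf x'\,\bigl(\theta_{k-1}(\mathbf x')\text{ and }\sigma(\mathbf x,r,\mathbf x')\text{ and }y=t_C\bigr)
\]
for each $C\in\Sigma_k$ that begins with a modality. For $k=0$ there is no such $C$.

We claim that $\theta_k$ defines the set of vectors of values that $\Sigma_k$ takes at worlds of models over $*$. By (\ref{modal}) and induction, each such vector satisfies $\theta_k$.

Conversely, let $\mathbf x$ satisfy $\theta_k$. For each $C$, choose a sequence of pairs $(r,\mathbf x')$ that satisfy $\theta_{k-1}$ and $\sigma$, along which $t_C$ tends to $x_C$. By induction each $\mathbf x'$ is realized at a world of some model. Take the disjoint union of these models and add a root, whose variables have the values given by $\mathbf x$. Join the root to each chosen world with the corresponding degree $r$, and give all other new pairs degree $0$. By $\sigma$, the number $x_C$ bounds all terms of the infimum or supremum in (\ref{modal}), and the chosen sequence shows that the bound is exact. This proves the claim.

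The required condition says that some $\mathbf x$ satisfies $\theta_n$, $x_A<1$, and $x_B=1$ for all $B\in\Gamma$. The size bound follows from $|\theta_k|\le n(|\theta_{k-1}|+O(n))$.
\end{proof}

\begin{definition}[system]
\emph{Order variables} range over the set $E$ of idempotents, and \emph{real variables} range over $\mathbb R$. Let $u,u'$ be order variables or the constants $0,1$. The \emph{order atoms} are:
\begin{enumerate}
\item[(i)] $u<u'$ and $u=u'$;
\item[(ii)] the \emph{component atoms} $\Lk(u,u')$ and $\Pi(u,u')$, stating that $[u,u']$ is a component of the given type;
\item[(iii)] $\Rt(u)$ and $\Lt(u)$, stating that $u$ is a limit of strictly larger, respectively strictly smaller, idempotents.
\end{enumerate}
A \emph{linear atom} is a strict or weak linear inequality in real variables with integer coefficients. An equation counts as two inequalities. A \emph{system} is the union of a finite set $O$ of order atoms and a finite set $\Lambda$ of linear atoms.
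\end{definition}

Since $O$ and $\Lambda$ share no variable, their solutions can be combined freely.

For $a\in[0,1]$, let $a^-\le a\le a^+$ be the nearest idempotents. The \emph{coordinate} $\bar a$ is $g(a)$ if $a$ is interior to a component, and $0$ otherwise. For each variable $x$ of a condition we reserve order variables $x^-,x^+$ and a real variable $\bar x$. The map $a\mapsto(a^-,a^+,\bar a)$ is a bijection from $[0,1]$ onto the triples that solve one of the three \emph{type systems}
\[
\{x^-=x^+,\ \bar x=0\},\qquad\{\Lk(x^-,x^+),\ 0<\bar x<1\},\qquad\{\Pi(x^-,x^+),\ 0<\bar x\}.
\]
When a system is attached to a condition, the variables reserved for the free variables of the condition are its \emph{parameters}. Its other variables are \emph{local}. The system \emph{holds} at given truth values if the corresponding values of the parameters extend to a solution.

\begin{fact}\label{atomic}
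Each atomic condition is equivalent to a finite disjunction of systems that does not depend on the $t$-norm.
\end{fact}

\begin{proof}
The conditions $x=0$ and $x=1$ mean $x^+=0$ and $x^-=1$, and $x=y$ means that the triples agree. We have $x<y$ exactly when either $x^+\le y^-$ and $x^-<y^+$, or $x^-=y^-$, $x^+=y^+$ and $\bar y<\bar x$.

If $x^+\le y^-$, then $x*y=x$, and symmetrically. Otherwise $x$ and $y$ are interior to one component. Then $x*y=x^-$ if the type is $\Lk$ and $\bar x+\bar y\ge1$. In the other cases $x*y$ is the interior point with coordinate $\bar x+\bar y$.

Finally, $x\Rightarrow y$ is $1$ if $x\le y$, and it is $y$ if $y^-<x^-$. In the remaining case $y<x$, and $x$ is interior to a component with left end $y^-$. If $y$ is also interior, then $x\Rightarrow y$ is the interior point with coordinate $\bar y-\bar x$. If $y$ is the left end, then $x\Rightarrow y$ is the interior point with coordinate $1-\bar x$ for type $\Lk$, and it is $y$ for type $\Pi$.
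\end{proof}

\begin{definition}[reduct]\label{reduct}
The \emph{reducts} of a condition are the systems obtained as follows, local variables being renamed apart whenever necessary.

The reducts of an atomic condition are the systems of Fact~\ref{atomic}. A reduct of a disjunction is a reduct of one disjunct. A reduct of a conjunction is the union of one reduct of each conjunct. A reduct of $\exists y\,\theta$ is a reduct of $\theta$ together with one type system for $y$.

For $(\Cl\ y\to x)\,\theta$, start from a reduct $S=O\cup\Lambda$ of $\exists y\,\theta$. Let $\Lambda^{\le}$ be a copy of $\Lambda$ in which each local variable is replaced by a fresh primed one and each strict inequality is made weak. Let $\Lambda^0$ result from $\Lambda^\le$ by replacing the parameters and the constant terms by $0$. Add to $S$ one of the following:
\begin{enumerate}
\item[(a)] the atoms $y^-=x^-$, $y^+=x^+$, $\bar y=\bar x$;
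\item[(b)] if $y$ has type $\Lk$ or $\Pi$: the set $\Lambda^\le$ and $y^-=x^-$, $y^+=x^+$, $\bar y'=\bar x$;
\item[(c)] if $y$ has type $\Lk$ or $\Pi$: the set $\Lambda^\le$ and $x^-=x^+=y^+$, $\bar y'=0$;
\item[(d)] if $y$ has type $\Lk$: the set $\Lambda^\le$ and $x^-=x^+=y^-$, $\bar y'=1$;
\item[(e)] if $y$ has type $\Pi$: the set $\Lambda^0$ and $x^-=x^+=y^-$, $\bar y'>0$;
\item[(f)] the atoms $x^-=x^+$ and $\Rt(x^-)$, and a chain of atoms describing a total preorder $\preceq$ on $0$, $1$, $x^-$ and the variables of $O$. This is allowed only if some interval $V=\{u:x^-\prec u\preceq e\}$ consists of local variables, contains $y^-$ and $y^+$, and contains $u'$ whenever it contains $u$ and $O$ has a component atom on $(u,u')$;
\item[(g)] the mirror image of (f), with $\Lt(x^-)$ and an interval just below $x^-$.
\end{enumerate}
\end{definition}

Options (b)--(e) describe limits taken inside one component. Options (f) and (g) describe limits taken through infinitely many components or idempotents. The last two are not sound for every $t$-norm, so we single out a class for which they are.

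\begin{definition}[block, rich $t$-norm]
Let $\sigma_1\cdots\sigma_k$ be a word over $\{\Lk,\Pi\}$, possibly empty. A \emph{block} for this word is a sequence $e_0<\dots<e_k$ of idempotents such that $\Lt(e_0)$ and $\Rt(e_k)$ hold, and each $[e_{i-1},e_i]$ is a component of type $\sigma_i$.

A $t$-norm is \emph{rich} if, whenever $\Rt(e)$ holds, every interval $(e,e+\varepsilon)$ contains a block for every word, and symmetrically for $\Lt(e)$.
\end{definition}

\begin{definition}[consistent preorder, run]
Let $O$ be a finite set of order atoms. A total preorder on $0$, $1$ and the variables of $O$ is \emph{consistent} with $O$ if:
\begin{enumerate}
\item[(i)] $0$ is least, $1$ is greatest, $0\prec1$, and the atoms $<$ and $=$ are respected;
\item[(ii)] each component atom \emph{links} a class to the next one, and no two classes are linked by atoms of both types;
\item[(iii)] a class with a $\Rt$ atom is not the greatest and is not linked to the next one, and symmetrically for $\Lt$.
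\end{enumerate}
A \emph{run} is a maximal sequence of linked classes. The types of its links form its \emph{word}.
\end{definition}

By (iii), a $\Lt$ atom can concern only the first class of a run, and a $\Rt$ atom only the last. So an assignment that maps a run onto a block for its word satisfies all component, $\Lt$ and $\Rt$ atoms on that run.

\begin{lemma}\label{consistency}
The following are equivalent: $O$ has a solution over some $t$-norm; $O$ has a consistent preorder; $O$ has a solution over some rich $t$-norm.
\end{lemma}

\begin{proof}
A solution induces a consistent preorder, so it suffices to pass from a consistent preorder to a rich $t$-norm.

If there is just one run, divide $[0,1]$ into components according to its word. This $t$-norm has finitely many idempotents, so it is vacuously rich, and it solves $O$.

Otherwise, choose $0\le\alpha<\beta\le1$, with $\alpha=0$ exactly when the first run has the empty word, and $\beta=1$ exactly when the last run does. Divide $[0,\alpha]$ and $[\beta,1]$ into components according to these two words. In $[\alpha,\beta]$ place a copy of the Cantor set with ends $\alpha$ and $\beta$. List the nonempty words so that each occurs infinitely often. Divide every gap removed at stage $i$ of the Cantor construction into components according to the $i$th word.

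Each gap now carries a block for its word. Each point of the Cantor set that is a limit of it from both sides is a block for the empty word. If $\Rt(e)$ holds, then $(e,e+\varepsilon)$ contains such points, and gaps of all sufficiently late stages. The same holds on the left, so the $t$-norm is rich.

Place the first and last runs on $[0,\alpha]$ and $[\beta,1]$, and note that $\Rt(\alpha)$ and $\Lt(\beta)$ hold. Place the other runs, from the greatest to the least, on blocks closer and closer to $\alpha$. This solves $O$.
\end{proof}

\begin{proposition}\label{elimination}
Fix a $t$-norm, a condition, and values for its free variables.
\begin{enumerate}
\item[(i)] If the condition holds, then one of its reducts holds.
\item[(ii)] If the $t$-norm is rich and some reduct holds, then the condition holds.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on the condition. Only the case $(\Cl\ y\to x)\,\theta$ needs an argument. For a reduct $S=O\cup\Lambda$ of $\exists y\,\theta$, let $Y_S$ be the set of truth values represented by $(y^-,y^+,\bar y)$ in solutions of $S$, the parameters being fixed. By induction, $\{y:\theta\}$ is contained in the union of the finitely many sets $Y_S$, with equality if the $t$-norm is rich. It therefore suffices to compare the options (a)--(g), for one $S$, with the statement that $x$ lies in the closure of $Y_S$.

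\emph{Limits inside a component.} Let $I$ be the set of values of $\bar y$ in solutions of $\Lambda$. We may assume $I\neq\emptyset$, since otherwise $Y_S$ is empty and no option holds. A nonempty set given by strict and weak linear inequalities has as its closure the polyhedron given by the weakened inequalities. Moreover, a projection of a polyhedron is closed. So the closure of $I$ in $\mathbb R$ is the set of values of $\bar y'$ in solutions of $\Lambda^\le$. Also, $\Lambda^0$ defines the recession cone of that polyhedron. So $I$ is unbounded above exactly when $\Lambda^0$ has a solution with $\bar y'>0$.

Since $O$ and $\Lambda$ are independent, the trace of $Y_S$ on the interior of a component is either empty or $g^{-1}(I)$. Hence one of (a)--(e) holds if and only if $x\in Y_S$ or $x$ lies in the closure of one such trace. Indeed, (b) covers the interior points of the component, (c) its right end, and (d) and (e) its left end.

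\emph{Completion of ($i$).} Let $y_j\in Y_S$ tend to $x$. If some pair $(y_j^-,y_j^+)$ occurs infinitely often, then one of (a)--(e) holds. Otherwise we may assume that the pairs are distinct. Then $y_j^+-y_j^-$ tends to $0$, so both ends tend to $x$, and $x$ is idempotent. Passing to a subsequence and using symmetry, we may assume $x<y_j^-$ for all $j$. Thus $\Rt(x)$ holds.

Choose a solution of $S$ for each $j$. Pass to a subsequence along which every order variable converges and the induced preorder is constant. Let $V$ consist of the order variables whose values exceed $x$ and tend to $x$. This is an interval just above $x^-$. It contains $y^-$ and $y^+$, and it contains no parameter or constant.

Suppose that $u\in V$ and that $O$ has a component atom on $(u,u')$. For each idempotent $e>x$, eventually $u<e$, and then $u'\le e$. Since $\Rt(x)$ holds, $u'$ tends to $x$, so $u'\in V$. Therefore (f) is allowed, and any of the chosen solutions satisfies it.

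\emph{Completion of ($ii$).} Take a solution of $S$ extended by (f), and let $\varepsilon>0$ be so small that no order variable has its value in $(x,x+\varepsilon)$. The interval $V$ is a union of runs. No link leaves it upwards, by the proviso in (f), and no link enters it from below, because $\Rt(x)$ holds.

By richness, we can move these runs, in the same order, onto blocks inside $(x,x+\varepsilon)$. Leave all other variables unchanged. The result is again a solution of $S$, and it shows that $Y_S$ meets $(x,x+\varepsilon)$. Since $\varepsilon$ can be arbitrarily small, $x$ lies in the closure of $Y_S$. Option (g) is symmetric.
\end{proof}

These proofs also build countermodels. A solvable reduct of the condition in Lemma~\ref{translation} determines a rich $t$-norm by Lemma~\ref{consistency}. Proposition~\ref{elimination}(ii) supplies the converging sequences, and the proof of Lemma~\ref{translation} assembles them into a countable tree.

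\section{Decidability and Complexity}\label{complexity}

\begin{theorem}\label{upper}
Let $\cK$ be the class of all $t$-norms, or let it consist of one finite ordinal sum. Then the complement of $\mathrm{CONS}(\cK)$ lies in $\mathbf{NTIME}(2^{O(n\log n)})$, and so does the complement of its crisp version.
\end{theorem}

\begin{proof}
First let $\cK$ be the class of all $t$-norms. The algorithm computes the condition of Lemma~\ref{translation}, guesses a reduct $O\cup\Lambda$, and guesses a total preorder. It accepts if the preorder is consistent with $O$ and $\Lambda$ is feasible.

If a countermodel exists, then some computation accepts, by Proposition~\ref{elimination}(i) and Lemma~\ref{consistency}. If some computation accepts, then its reduct is solvable over a rich $t$-norm, and Proposition~\ref{elimination}(ii) gives a countermodel.

Each closure quantifier multiplies the number of atoms by at most a constant $c$, and the coefficients remain bounded. At most $n$ such quantifiers are nested, so a reduct has size $c^n2^{O(n\log n)}=2^{O(n\log n)}$. Guessing it, checking the preorder and solving the linear program \cite{Schrijver} take time polynomial in this size.

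Now let $*$ be a finite ordinal sum. If $\Rt(x)$ holds, then some interval $(x,x+\varepsilon)$ consists of idempotents, and similarly on the left. Restrict (f) and (g) by the further proviso that no component atom mentions a variable of $V$. Then both parts of Proposition~\ref{elimination} hold for $*$, with richness no longer assumed. In (i), the values of $V$ eventually lie in $(x,x+\varepsilon)$, so the proviso is met. In (ii), every run in $V$ has the empty word, and every point of $(x,x+\varepsilon)$ is a block for that word.

It remains to test whether $O$ has a solution over $*$. The truth of the order atoms depends only on the order of the variables relative to each other, to $0$ and $1$, and to the finitely many ends of components. This order can be guessed and checked.
\end{proof}

The proof applies equally to several pairs of modalities, and hence to $\mathcal{ALC}$. In Lemma~\ref{translation}, one restricts $\sigma$ to the formulas whose modality refers to the same relation as that of $C$.

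For the lower bound, one pair of modalities suffices. We use the following \textbf{NEXPTIME}-complete tiling problem \cite{vEB}. An instance consists of a finite set $T$ of tiles, a tile $t^0\in T$, and a number $n\ge1$ in unary. A tile $t$ has right, left, top and bottom colors $t_1,t_2,t_3,t_4\in\{1,\dots,N-1\}$, where we may assume $2\le N\le4|T|+1$. A \emph{solution} covers the $2^n\times2^n$ square with tiles so that adjacent colors match and $t^0$ is at the bottom left.

Put $m=2n$ and $M=2^m$. Number the cells $0,\dots,M-1$ row by row, starting at the bottom left. Of the binary digits $k_1\cdots k_m$ of a cell $k$, the first $n$ give its row and the last $n$ its column. For $j=1,\dots,4$, call a cell \emph{$j$-inner} if its side $j$ is not on the boundary of the square. Reading the colors on side $j$ of the $j$-inner cells, in order, gives a numeral in base $N$. The four numerals have the same length. Adjacent colors match exactly when the first numeral equals the second and the third equals the fourth.

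Our formula computes these numerals in four registers, which pass through the leaves of a binary tree. A fifth register controls the error. We use the following variables, where $1\le j\le5$ and $1\le l\le m$. Each has a \emph{level}, which is the depth in the tree at which its value is chosen.
\begin{center}
\begin{tabular}{lll}
variable & level & intended meaning\\ \hline
$d$, $b$ & $0$ & a unit, and a bound on the registers\\
$s_j$, $f_j$ & $0$ & first and last content of register $j$\\
$y_{j,l}$ & $l-1$ & its content between the two subtrees of a node\\
$p_{l,0}$, $p_{l,1}$ & $l$ & digit $l$ is $0$, respectively $1$\\
$x_j$, $o_j$ & $m$ & content of register $j$ before and after a leaf
\end{tabular}
\end{center}
We identify $s_1$ with $s_2$, $s_3$ with $s_4$, $f_1$ with $f_2$, $f_3$ with $f_4$, and $f_5$ with $d$.

Let $B_1,B_2,B_3,B_4$ be, in this order,
\[
\bigwedge_{l>n}p_{l,1},\qquad\bigwedge_{l>n}p_{l,0},\qquad\bigwedge_{l\le n}p_{l,1},\qquad\bigwedge_{l\le n}p_{l,0}.
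\]
Obtain $I_j$ from $B_j$ by replacing $\wedge$ with $\vee$ and exchanging $p_{l,0}$ with $p_{l,1}$. Thus $I_j$ describes the $j$-inner cells, and $B_j$ describes the others. For $t\in T$ put
\[
C_t=\bigwedge_{j\le4}\Bigl(\bigl(I_j\to(o_j\leftrightarrow x_j^N\odot d^{\,t_j})\bigr)\wedge\bigl(B_j\to(o_j\leftrightarrow x_j)\bigr)\Bigr).
\]
The \emph{leaf formulas} are the following, for all $j\le5$ and $l\le m$:
\begin{gather}
\Bigl(p_{l,1}\wedge\bigwedge_{i>l}p_{i,0}\Bigr)\to(x_j\leftrightarrow y_{j,l}),\qquad
\Bigl(\bigwedge_ip_{i,0}\Bigr)\to(x_j\leftrightarrow s_j),\label{in}\\
\Bigl(p_{l,0}\wedge\bigwedge_{i>l}p_{i,1}\Bigr)\to(o_j\leftrightarrow y_{j,l}),\qquad
\Bigl(\bigwedge_ip_{i,1}\Bigr)\to(o_j\leftrightarrow f_j),\label{out}\\
\bigvee_{t\in T}C_t,\qquad\Bigl(\bigwedge_ip_{i,0}\Bigr)\to C_{t^0},\qquad b\to o_j,\qquad o_5\to x_5^N.\label{step}
\end{gather}

\begin{definition}[tiling formula]
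Let $H$ be the $\wedge$-conjunction of:
\begin{enumerate}
\item[\emph{(H1)}] $\Box^{l-1}\bigl((\Diamond p_{l,0}\wedge\Diamond p_{l,1})^m\bigr)$, for $1\le l\le m$;
\item[\emph{(H2)}] $\Box^l\bigl((z\to\Box z)\wedge(\Diamond z\to z)\bigr)$, for $0\le l<m$ and each variable $z$ of level at most $l$;
\item[\emph{(H3)}] $\Box^mC$, for each leaf formula $C$.
\end{enumerate}
With $K=200Nm$, the \emph{tiling formula} is
\[
\Phi=\bigl(H^K\to(s_5\vee d)\bigr)\vee(d\to b)\vee\bigl(b^2\to(b^2\odot d)\bigr).
\]
\end{definition}

The formula $\Phi$ can be written down in polynomial time.

\begin{lemma}\label{tilingToModel}
If the instance has a solution, then $\Phi$ has a finite crisp countermodel over every $t$-norm other than the minimum.
\end{lemma}

\begin{proof}
Fix a component, with $g$ and $\kappa$ as in Fact~\ref{MS}, and let $\delta>0$. For $j\le4$ put $X_j(0)=\delta$. If cell $k$ is $j$-inner and carries the tile $t$, put $X_j(k+1)=NX_j(k)+t_j\delta$. Otherwise put $X_j(k+1)=X_j(k)$. Since colors match, $X_1(M)=X_2(M)$ and $X_3(M)=X_4(M)$. Also put $X_5(k)=N^{k-M}\delta$. For $\delta$ small enough, there is a number $\beta$ greater than all the $X_j(k)$ such that $2\beta<\kappa$.

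The worlds are the binary strings of length at most $m$, and each string of length less than $m$ sees its two immediate extensions. At the root, give $d,b,s_j,f_j$ the values in our component with coordinates $\delta,\beta,X_j(0),X_j(M)$. At a string $\alpha$ of length $l-1$, give $y_{j,l}$ the coordinate $X_j(k)$, where $k$ has the digits $\alpha10\cdots0$. At a string of length $l$, give $p_{l,i}$ the value $1$ if the last digit is $i$, and $0$ otherwise. At the leaf $k$, give $x_j$ and $o_j$ the coordinates $X_j(k)$ and $X_j(k+1)$. Every value is inherited by all descendants, and the values not yet specified are arbitrary.

Each conjunct of $H$ has value $1$ at the root. The three disjuncts of $\Phi$ have values below $1$ there: the first because $s_5$ and $d$ do, the second because $\delta<\beta$, and the third because $2\beta<\kappa$ and $\delta>0$.
\end{proof}

In an arbitrary countermodel, $H$ need not have value $1$, and the accessibility degrees need not be $0$ or $1$. The fifth register is what makes the converse true nevertheless.

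\begin{lemma}\label{modelToTiling}
If $\Phi$ has a countermodel over some $t$-norm, then the instance has a solution.
\end{lemma}

\begin{proof}
Let $v(w,\Phi)<1$, so that each disjunct of $\Phi$ has value below $1$ at $w$.

\emph{Step 1: the scale.} At $w$ we have $b<d$ and $b^2*d<b^2$. Hence the values of $b^2$, $b$ and $d$ are interior to one component $[c,c']$. Let $g$ and $\kappa$ belong to this component. For $a\in[0,1]$ put
\[
\|a\|=g(\min(\max(a,c),c')),
\]
and write $\|A\|_u$ for $\|v(u,A)\|$. The map $\|\cdot\|$ is continuous and order-reversing, so it turns $\wedge$ into $\max$ and $\vee$ into $\min$. By Fact~\ref{MS} and residuation,
\begin{gather}
\|a*a'\|=\min(\|a\|+\|a'\|,\kappa),\qquad\|a'\|\le\|a\|+\|a\Rightarrow a'\|,\label{norm}\\
\|A\|_{u'}\le\|\Box A\|_u+\|R(u,u')\|,\qquad\|\Diamond A\|_u\le\|A\|_{u'}+\|R(u,u')\|.\label{normModal}
\end{gather}
For $r,r'\in[0,\infty]$, we write $r\approx_e r'$ if $r\le r'+e$ and $r'\le r+e$.

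Put $\delta=\|d\|_w$, $\beta=\|b\|_w$ and $\eta=\|H\|_w$. Then $0<\delta<\beta$ and $2\beta<\kappa$. The first disjunct of $\Phi$ gives $K\eta\le\delta$ and $K\eta\le\|s_5\|_w$.

Put $\varepsilon=10\eta/9$ if $\eta>0$, and $\varepsilon=\delta/(KN^M)$ if $\eta=0$. Let $\gamma=9m\varepsilon$. In both cases $\eta<\varepsilon$ and $20N\gamma\le\delta$. If $\eta>0$, then $20N\gamma=K\eta$.

\emph{Step 2: the tree.} Put $\varepsilon_l=(1+1/m)^l\varepsilon$, so that $\varepsilon_l<3\varepsilon<\kappa$ for $l\le m$. We choose a world $u_\alpha$ for each binary string $\alpha$ of length $l\le m$, in such a way that
\[
\|\Box^{i-l}C\|_{u_\alpha}<\varepsilon_l\qquad\text{for each conjunct $\Box^iC$ of $H$ with $i\ge l$.}
\]
For the empty string take $w$. Suppose that $u_\alpha$ is chosen and $l<m$, and let $e\in\{0,1\}$. By (H1) and (\ref{norm}), $\|\Diamond p_{l+1,e}\|_{u_\alpha}<\varepsilon_l/m$. By continuity there is a world $u_{\alpha e}$ with
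\[
\|R(u_\alpha,u_{\alpha e})\|<\varepsilon_l/m,\qquad\|p_{l+1,e}\|_{u_{\alpha e}}<\varepsilon_l/m .
\]
The required bounds at $u_{\alpha e}$ follow from (\ref{normModal}). The chosen worlds need not be distinct.

By (H2), (\ref{norm}) and (\ref{normModal}), we have $\|z\|_{u_\alpha}\approx_{6\varepsilon}\|z\|_{u_{\alpha e}}$ for each variable $z$ of level at most $l$. So at the leaf $u_k$ the following hold:
\begin{itemize}
\item $\|z\|$ is within $\gamma$ of its value at the ancestor whose depth is the level of $z$;
\item $\|p_{l,k_l}\|\le\gamma$ for all $l$;
\item $\|C\|\le\gamma$ for each leaf formula $C$.
\end{itemize}

\emph{Step 3: the registers.} Put $X_j(0)=\|s_j\|_w$ and $X_j(M)=\|f_j\|_w$. If $0<k<M$, write its digits as $\alpha10\cdots0$, with $\alpha$ of length $l-1$, and put $X_j(k)=\|y_{j,l}\|_{u_\alpha}$. Note that $k-1$ then has the digits $\alpha01\cdots1$. By (\ref{in}) and (\ref{out}), at the leaf $u_k$,
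\[
\|x_j\|\approx_{3\gamma}X_j(k),\qquad\|o_j\|\approx_{3\gamma}X_j(k+1),\qquad\|d\|\approx_\gamma\delta .
\]
By (\ref{step}), we can choose for each cell $k$ a tile $t$ with $\|C_t\|_{u_k}\le2\gamma$, choosing $t^0$ for $k=0$. We will show that these tiles form a solution.

If $k$ is $j$-inner, then $\|I_j\|_{u_k}\le\gamma$, and so $\|o_j\|\approx_{3\gamma}\|x_j^N\odot d^{\,t_j}\|$ at $u_k$. The leaf formula $b\to o_j$ gives $\|o_j\|\le\beta+2\gamma$. Since $\beta+5\gamma<2\beta<\kappa$, the sum in (\ref{norm}) is finite and is not truncated. Thus $\|o_j\|\approx_{3\gamma}N\|x_j\|+t_j\|d\|$. If $k$ is not $j$-inner, then $\|B_j\|_{u_k}\le\gamma$, and so $\|o_j\|\approx_{3\gamma}\|x_j\|$.

The errors add up to at most $(4N+6)\gamma$ in the first case and $9\gamma$ in the second. Hence, for $j\le4$, all $X_j(k)$ are finite and
\begin{equation}\label{horner}
X_j(k+1)\approx_{7N\gamma}
\begin{cases}
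NX_j(k)+t_j\delta&\text{if $k$ is $j$-inner,}\\
X_j(k)&\text{otherwise.}
\end{cases}
\end{equation}

\emph{Step 4: the error is small.} We claim that
\begin{equation}\label{small}
14N\gamma N^M<\delta .
\end{equation}
If $\eta=0$, this follows from the choice of $\varepsilon$. Let $\eta>0$. The leaf formula $o_5\to x_5^N$ gives $N\|x_5\|\le\|o_5\|+\gamma$, truncation being excluded as before. Hence $X_5(k+1)\ge NX_5(k)-(3N+4)\gamma$. Since $N\ge2$, this implies
\[
X_5(k+1)-10\gamma\ge N\bigl(X_5(k)-10\gamma\bigr).
\]
Now $X_5(0)\ge K\eta=20N\gamma$ and $X_5(M)=\delta$. Therefore $\delta\ge N^M(20N-10)\gamma\ge15N\gamma N^M$, which proves (\ref{small}).

\emph{Step 5: the colors match.} For $j\le4$, let $Q_j$ be the integer whose numeral in base $N$ lists the colors on side $j$ of the $j$-inner cells. Let $\ell$ be the common length of these numerals. Iterating (\ref{horner}), we find that $X_j(M)$ differs from $N^\ell X_j(0)+Q_j\delta$ by at most
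\[
7N\gamma(1+N+\dots+N^{M-1})\le7N\gamma N^M .
\]
Registers $1$ and $2$ have the same first content and the same last content. So (\ref{small}) gives $|Q_1-Q_2|\,\delta<\delta$, that is, $Q_1=Q_2$. In the same way $Q_3=Q_4$. The chosen tiles therefore form a solution.
\end{proof}

\begin{theorem}\label{lower}
Let $\cK$ be any class of $t$-norms with a member other than the minimum. Then $\mathrm{TAUT}(\cK)$ is $\mathbf{coNEXPTIME}$-hard under polynomial time reductions. This remains true if models are required to be crisp, witnessed or finite.
\end{theorem}

\begin{proof}
By Lemmas~\ref{tilingToModel} and~\ref{modelToTiling}, under each of these semantics $\Phi$ is a tautology exactly when the instance has no solution.
\end{proof}

\begin{corollary}
Let $\cK$ be the class of all continuous $t$-norms, or let it consist of one finite ordinal sum other than the minimum, such as the \L ukasiewicz or the product $t$-norm. Then $\mathrm{TAUT}(\cK)$, $\mathrm{CONS}(\cK)$ and their crisp versions are $\mathbf{coNEXPTIME}$-complete. So is provability in \KL. None of these problems belongs to $\mathbf{coNP}$.
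\end{corollary}

\begin{proof}
Combine Theorems~\ref{complete}, \ref{upper} and~\ref{lower}. The last assertion follows from $\mathbf{NP}\ne\mathbf{NEXPTIME}$ \cite{SFM}.
\end{proof}

\end{document}
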